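# The Complexity of Pathfinding in Self-Deleting Graphs, Graph by Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a self-deleting graph, a visit to a vertex $v$ removes a prescribed set $f(v)$ of edges. Dvořák et al. (ISAAC 2025) showed that finding an $s$-$t$ path in this model is NP-hard on very simple graphs, and they identified several tractable classes. We give upper and lower bounds that apply to every individual underlying graph.

Let $\sigma(G)$ be the largest $k$ such that some path of $G$ runs through $k$ squares and then through $k$ thetas. We solve the problem in $n^{O(\sigma^2)}$ time, and we show that every 3SAT instance of size $\sigma$ can be encoded on $G$ itself. This yields a dichotomy between P and NP-complete for all classes closed under topological minors. We prove such a dichotomy for the shortest path version as well.

For graphs in which every edge is subdivided, we close the quadratic gap almost completely. We identify a parameter $w$ such that the problem is solvable in $n^{O(w^{1+\varepsilon})}$ time for every $\varepsilon>0$ and, under non-uniform ETH, needs $2^{\Omega(w)}$ time on each such graph.

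## 1 Introduction

Pathfinding algorithms usually assume that moving through a graph leaves it intact. This fails for a drilling rig whose debris blocks later routes, or for a harvester that must keep off ground it has already worked. Carmesin et al. [5] modelled such settings by *self-deleting graphs*, in which visiting a vertex $v$ deletes an arbitrary prescribed edge set $f(v)$.

Dvořák, Knop, Opler, Pokorný, Suchý and Szilágyi [7] began the systematic study of (Shortest) Self-Deleting $s$-$t$-Path. They proved NP-hardness on outerplanar graphs of bandwidth 2. They also solved the decision problem in polynomial time on cacti and on graphs of bounded feedback vertex set number or treedepth. Their results raise the question that we answer here: which property of the underlying graph makes the problem hard?

**Related work.** The closest classical problem asks for a path avoiding forbidden pairs. Gabow et al. [8] proved it NP-hard, and Bodlaender et al. [2] studied its structural parameterizations. German [9] recently showed that on acyclic digraphs it is polynomial when every exact-length layer has at most two vertices, and NP-hard for three.

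Lower bounds that hold for every class of graphs are known for constraint satisfaction, where Marx [12] showed that treewidth is almost the right exponent. We seek a result of the same kind.

Ding [6] proved that a minor-closed class has polynomially many paths exactly when it excludes a long double path. Huynh et al. [10] described the graphs without a long ladder minor. Neither condition is the tractability boundary here. Some tractable classes have exponentially many paths, and some hard classes have no long ladder.

**Our results.** The reduction of [7] uses a chain of 4-cycles for the variables, followed by a chain of thetas for the clauses. We show that this is essentially the only obstruction to tractability. Let $\sigma(G)$ measure the longest such chain in $G$, and let $\nu(G)$ measure the longest chain of variable gadgets alone. Definitions are in Section 2.

On a class closed under topological minors, the decision problem is in P if $\sigma$ is bounded and NP-complete otherwise. The same holds for the shortest path version with $\nu$ in place of $\sigma$ (Theorem 3.3). The algorithms, given in Section 4, run in time $n^{O(\sigma^2)}$ and $n^{O(\nu^2)}$. Under ETH, the exponent $\sigma^2$ is optimal up to a logarithmic factor (Theorem 4.4).

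The square in the exponent is caused by one further gadget, which we call a *braid*. Let $w(G)$ count thetas and braids along a path. Our main technical result, proved in Section 5, is an algorithm with running time $n^{O(w^{1+\varepsilon})}$. It is almost optimal on every subdivided graph. Subdivided graphs are the natural setting when traversing an edge may also cause deletions.

| Underlying graph | Problem | Upper bound | Encodable on that graph |
|---|---|---|---|
| any graph | decision | $n^{O(\sigma^2)}$ (Thm. 4.3) | 3SAT of size $\sigma$ (Lem. 3.2) |
| any subdivided graph | decision | $n^{O(w^{1+\varepsilon})}$ (Thm. 5.5) | 3SAT with $w-2$ clauses (Lem. 3.5) |

Under non-uniform ETH, these bounds characterize quasi-polynomial solvability on all graph classes, with no closure assumption. They also give the optimal exponent $\gamma$ in a running time $2^{O(n^\gamma)}$ on all classes of subdivided graphs (Corollary 5.6). Finally, we obtain an almost tight quantitative form of Ding's theorem (Corollary 5.7).

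## 2 Preliminaries

**Graph theory.** Graphs are simple and undirected, $n=|V(G)|$, and *disjoint* means vertex-disjoint. A parameter in an exponent is taken to be at least 1. A graph is *subdivided* if every edge has an end of degree two.

We write $P[x,y]$ for a subpath of a path $P$. To *reroute* a path is to replace it by one with the same ends. An *ear* of $P$ is a path with distinct ends $x,y$ on $P$ that shares no other vertex and no edge with $P$. Its *span* is $P[x,y]$.

*Rungs* between two disjoint paths are disjoint paths that join them and are internally disjoint from both. If the rungs meet both paths in the same order, we have a *ladder*, and the two paths are its *rails*.

A *necklace* from $x$ to $y$ is a sequence of edges and cycles glued in series. A single vertex also counts as a necklace. We write $U_H(x,y)$ for the union of all $x$-$y$ paths in $H$.

**Squares, thetas and braids.** A *theta* is a union of three internally disjoint paths with the same two ends. A path $P$ *carries* a cycle or theta $T$ if $P\cap T$ is a path with at least one edge. The ends of this path are the *terminals* of $T$. A *square* is a carried cycle in which both arcs between the terminals have an inner vertex. A carried theta is *rich* if it contains a square.

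- $\nu(G)$ is the largest number of disjoint squares carried by a path.
- $\sigma(G)$ is the largest $k$ such that some path carries $k$ squares followed by $k$ thetas, all disjoint.

Clearly $\sigma\le\nu$. A path carrying $2k$ disjoint rich thetas shows that $\sigma\ge k$.

Let $A,B$ be disjoint subpaths of $P$, each given a direction, not necessarily that of $P$. A *cross* on $(A,B)$ is a pair of disjoint paths with no vertex on $P$ outside $A\cup B$. One runs from the first vertex of $A$ to the last vertex of $B$, and the other from the first vertex of $B$ to the last vertex of $A$.

A *braid* carried by $P$ consists of such $A,B$ and disjoint crosses $C_1,\dots,C_6$ on pairs $(A_i,B_i)$. Here $A_1,\dots,A_6$ are disjoint subpaths in this order along $A$, directed as $A$, and likewise for $B$.

A *gadget* is a theta or a braid. We let $w(G)$ be the largest number of disjoint gadgets carried by a path. Gadgets carried by a pair of disjoint paths are defined in the same way.

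**Observation 2.1.**

(a) If $x,y$ are connected in $H$ and $U_H(x,y)$ is not a necklace, then some $x$-$y$ path in $H$ carries a theta of $H$.

(b) A carried theta has three edges, its *gates*, such that every path between its terminals uses a gate, and each gate is the only gate on some such path.

*Proof.* (a) The graph $U_H(x,y)$ is a chain of blocks, and some block is neither an edge nor a cycle. In this block, take a cycle through the entry and exit vertices and add an ear of that cycle.

(b) The theta consists of a cycle through both terminals and one ear of this cycle. Some arc of the cycle, possibly a single vertex, contains exactly one terminal and exactly one end of the ear. Take the two cycle edges leaving this arc and one edge of the ear. Their removal leaves two trees, each containing one terminal, and all three edges join the two trees. ∎

**Self-deleting graphs.** Let $f\colon V(G)\to2^{E(G)}$. A walk $(v_1,e_1,v_2,\dots,v_r)$ is *conforming* if $e_i\notin f(v_j)$ whenever $j\le i$. Removing closed subwalks turns a conforming walk into a conforming path. Self-Deleting $s$-$t$-Path asks whether a conforming $s$-$t$ path exists. The Shortest version also bounds its length. We put $\mu=\max_v|f(v)|$.

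The next lemma is the cactus algorithm of [7], applied to walks.

**Lemma 2.2.** Given a sequence of possibly overlapping necklaces in $G$, each starting where the previous one ends, we can decide in polynomial time whether some concatenation of paths through them is conforming.

*Proof.* Use one Boolean variable for each cycle to choose an arc. A violation consists of an occurrence of a vertex and a later occurrence of an edge, so it depends on at most two choices. Forbidding all violations gives an instance of 2SAT. ∎

**Pods and fragments.** A *$D$-pod* of $P$ is a tree with $D$ leaves that meets $P$ exactly in these leaves, its *feet*. Statements marked ★ are proved in the appendix.

**Lemma 2.3 (★).** Let $D\ge3$. If $P$ does not have $m$ disjoint $D$-pods, then there is a set $X_0$ of at most $2D^2m$ vertices such that every component of $G-V(P)-X_0$ has fewer than $D$ neighbors in $V(P)\setminus X_0$.

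Given $X_0$, a *fragment* is such a component, or an edge outside $P$ with both ends in $V(P)\setminus X_0$. Its *feet* are its neighbors or ends in $V(P)\setminus X_0$.

We will enlarge $X_0$ to a set $X$ by adding vertices of $P$ only. An ear is *live* if it avoids the current set $X$. Every live ear belongs to one fragment. Live ears with pairwise different ends and fragments are *independent*, and independent ears are disjoint.

To *kill* a family of live ears, we take a maximal independent subfamily and add the feet of its fragments to $X$. Afterwards no ear of the family is live.

For a subpath $J$, let $J^+$ be the union of $J$ and all live ears with both ends in $J$. It is a necklace between the ends of $J$ exactly when no two of these ears share an inner vertex or span a common edge. Otherwise Observation 2.1(a) applies to it.

**Exponential Time Hypothesis.** ETH implies that 3SAT with at most $N$ variables and $N$ clauses has no $2^{o(N)}$ algorithm [11]. By *non-uniform ETH* we mean that for some $\delta>0$ and all large $N$, circuits for this problem have size at least $2^{\delta N}$. Only Corollary 5.6 uses this stronger form.

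## 3 Classical Complexity

We first place the reduction of [7] inside an arbitrary graph.

**Construction 3.1.** Let $P$ carry $k$ squares followed by $k$ thetas, all disjoint. Let $\varphi$ be a 3-CNF formula with at most $k$ variables and at most $k$ clauses. The ends of $P$ are $s$ and $t$, and $s$ deletes every edge outside $P$, the squares and the thetas.

Give each variable $x$ a square, and choose inner vertices $T_x,F_x$ on its two arcs. Give each clause a theta, and label its gates by the three literals. The vertex $T_x$ deletes the gates labelled $\neg x$, and $F_x$ deletes those labelled $x$.

**Lemma 3.2.** Construction 3.1 has a conforming $s$-$t$ path if and only if $\varphi$ is satisfiable.

*Proof.* A conforming path first chooses one arc of each square, which defines an assignment. Exactly the gates labelled by false literals are then deleted. By Observation 2.1(b), the path can be completed if and only if every clause has a true literal. ∎

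A class is *closed under topological minors* if it is closed under subgraphs and under suppressing a degree-two vertex with non-adjacent neighbors. All minor-closed classes have this property.

**Theorem 3.3.** Let $\mathcal C$ be closed under topological minors.

(a) Self-Deleting $s$-$t$-Path on $\mathcal C$ is in P if $\sigma$ is bounded on $\mathcal C$. Otherwise it is NP-complete, even for $\mu\le2$.

(b) Shortest Self-Deleting $s$-$t$-Path on $\mathcal C$ is in P if $\nu$ is bounded on $\mathcal C$, and NP-complete otherwise.

*Proof.* The algorithms are given by Theorem 4.3, and membership in NP is clear.

(a) Suppose that $\sigma$ is unbounded. By suppressing vertices, we reduce the squares to 4-cycles, the connecting paths to edges, and each theta with its terminals to one of finitely many types. Some type occurs arbitrarily often. Thus, for every $k$, the class contains the chain of $k$ four-cycles followed by $k$ thetas of one fixed type.

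We can build this chain in polynomial time and apply Lemma 3.2. Since 3SAT remains NP-hard when every literal occurs exactly twice [1], we may take $\mu\le2$.

(b) If $\nu$ is unbounded, the class similarly contains every chain of $k$ four-cycles followed by $k$ triangles. We reduce from Independent Set on the vertex set $\{1,\dots,k\}$.

Call the inner vertices of the $i$-th four-cycle $\mathrm{in}_i$ and $\mathrm{out}_i$. Let $\mathrm{in}_i$ delete the edges at $\mathrm{in}_j$ for every neighbor $j>i$. Let $\mathrm{out}_i$ delete the edge between the terminals of the $i$-th triangle. The feasible sets of in-vertices are the independent sets, and each visited out-vertex adds one to the shortest possible length. ∎

**Subdivided graphs.** In a subdivided graph we can put two edges $e,e'$ that avoid $s$ and $t$ in *conflict*: a degree-two end of each deletes the other. A path visits such an end exactly when it uses the edge. Hence these deletions forbid precisely the paths that use both edges.

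**Construction 3.4.** Let $G$ be subdivided, and let $P$ carry $w(G)$ disjoint gadgets. The ends of $P$ are $s$ and $t$. Discard the at most two gadgets containing $s$ or $t$, and let $s$ delete all edges outside $P$ and the remaining gadgets.

Consider a braid. By symmetry, $P$ traverses $A$ before $B$ and in the direction of $A$. Put $S_i=A_i\cup B_i$.

- For each $\{i,j\}\in\{\{1,4\},\{2,3\},\{5,6\}\}$, put every edge in $E(S_i\cup S_j)\setminus E(C_i\cup C_j)$ in conflict with every edge in $E(C_i\cup C_j)\setminus E(S_i\cup S_j)$.
- Choose an edge $z\notin E(S_5)$ on the path of $C_5$ that starts on $A$. The last vertex $u$ of $A_2$ deletes $z$.
- Choose three *gates*, one from each of the nonempty sets $E(C_1)\setminus E(S_1)$, $E(C_2)\setminus E(S_2)$ and $E(S_5)\setminus E(C_5)$.

Given a 3-CNF formula $\varphi$ with at most $w(G)-2$ clauses, give each clause a gadget and label its gates by the literals. Put gates with opposite labels in conflict.

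**Lemma 3.5.** Construction 3.4 has a conforming $s$-$t$ path if and only if $\varphi$ is satisfiable.

*Proof.* A *state* $x\in\{0,1\}^6$ of a braid replaces $S_i$ by $C_i$ whenever $x_i=1$. The conflicts confine a conforming path to a state with $x_1=x_4$, $x_2=x_3$ and $x_5=x_6$. Such a state uses an even number of crosses, so it consists of two disjoint paths with the same ends as $A$ and $B$. The conforming path therefore traverses every gadget, and it traverses both paths of each state.

The vertex $u$ lies on the first of these two paths exactly when $x_1=x_2$. If $x_5=1$, then $z$ lies on the first path, beyond the fourth cross. So the deletion of $z$ forbids exactly $(x_1,x_2,x_5)=(0,0,1)$ and $(1,1,1)$.

Every remaining state uses a gate. The states $(1,0,1)$, $(0,1,1)$ and $(0,0,0)$ use only the first, second and third gate, respectively. Thus braids behave like thetas in Observation 2.1(b). A conforming path exists if and only if we can choose one literal per clause with no two opposite. ∎

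## 4 Parameterized complexity

### 4.1 Paths in graphs of bounded $\sigma$

**Lemma 4.1.** If $\sigma(G)<k$, then among any $36k(r+2k)$ disjoint ears of a path, some $r$ have disjoint spans.

*Proof.* In a ladder with $j$ rungs, prescribe one end of the first rung and one end of the last. Some path between them carries $\lfloor(j-1)/3\rfloor$ disjoint rich thetas. To build it, take the rungs three at a time, follow a rail to the third rung, and cross that rung. The last rung remains available for changing rails at the end.

Ears with nested spans form a ladder, so a nested family has at most $6k$ members. Hence we can find $6(r+2k)$ ears of which no two are nested. Their left ends and right ends appear in the same order.

Group these ears from left to right. Each group consists of the first remaining ear and all ears that start before it ends. Groups whose indices differ by at least two occupy disjoint subpaths. Keep either the odd or the even groups, so that their sizes $j_1,\dots,j_p$ sum to at least $3(r+2k)$.

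Each group forms a ladder that the path enters at the first rung and leaves at the last. We can reroute in all kept groups at once, so $\sum_i\lfloor(j_i-1)/3\rfloor<2k$. Therefore $\sum_i j_i<6k+3p$, which gives $p>r$. Take one ear from each kept group. ∎

A *detour* is an ear that has an inner vertex and whose ends are not consecutive on the path.

**Lemma 4.2.** Let $\sigma(G)<k$. Every path $P$ has a set $X$ of $O(k^2)$ vertices such that one of the following holds.

1. $P$ has no detour in $G-X$.
2. For each component of $P-X$, with ends $x$ and $y$, the graph $U_{G-X}(x,y)$ is a necklace.

If $\nu(G)<k$, we can ensure the first outcome.

*Proof.* A 3-pod contains an ear between its outer feet, and the pod forms a rich theta with the span of this ear. By Lemma 4.1, the path has $O(k^2)$ disjoint 3-pods. Take $X=X_0$ from Lemma 2.3 with $D=3$.

Consider a maximal independent family of live detours. If it has fewer than $144k^2$ members, we kill all detours and obtain the first outcome. Otherwise Lemma 4.1 gives $2k$ disjoint squares formed by live ears. This cannot happen if $\nu(G)<k$.

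Let $e$ be an edge of $P$ between the $k$-th and $(k+1)$-st of these squares. Cut $P$ from left to right into minimal subpaths $J$ for which $J^+$ is not a necklace, and a remainder. Fragments have at most two feet, so disjoint subpaths $J$ have disjoint graphs $J^+$.

Suppose that we cut off at least $2k$ subpaths. Then $k$ of them lie on one side of $e$, and we can reroute them to carry $k$ thetas. With the $k$ squares on the other side, and after reversing the path if necessary, this gives $\sigma(G)\ge k$, a contradiction.

Add the last vertex of each subpath cut off to $X$. By minimality, $P$ is now split into at most $2k$ parts $J$ for which $J^+$ is a necklace.

Fewer than $2k$ ears between different parts can have disjoint spans. By Lemma 4.1, we can kill all ears between different parts with $O(k^2)$ further vertices. Now every path in $G-X$ between two vertices of a part $J$ lies in $J^+$. This gives the second outcome. ∎

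### 4.2 The algorithm and its optimality

**Theorem 4.3.** Given an integer $k>\sigma(G)$, Self-Deleting $s$-$t$-Path can be solved in $n^{O(k^2)}$ time. Given $k>\nu(G)$, the same holds for Shortest Self-Deleting $s$-$t$-Path.

*Proof.* Let $P$ be a shortest conforming path, and take $X$ from Lemma 4.2. We guess $X$. We also guess, in their order on $P$, the vertices of $P$ in $X$ and the ends of the components of $P-X$. There are $n^{O(k^2)}$ guesses. In the second outcome of Lemma 4.2, we compute the necklaces and apply Lemma 2.2.

In the first outcome, we reconstruct $P$ greedily. Suppose that we know $P$ up to a vertex $v$ in a component of $P-X$ that ends at $y\ne v$. Let $v^+$ be the successor of $v$. Remove $X$, all vertices before $v$, and all edges deleted so far, including $f(v)$. The subpath $P[v,y]$ survives. We claim that every shortest remaining $v$-$y$ path $R$ starts with $vv^+$.

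Let $x$ be the first vertex of $R$ after $v$ that lies on $P$. It comes after $v$ on $P$.

- If $R[v,x]$ is an edge and $x\ne v^+$, then this edge shortcuts $P$ to a shorter conforming path.
- If $R[v,x]$ has an inner vertex, then $x=v^+$ because there is no detour. The edge $vv^+$ then shortens $R$.

Both cases are impossible, which proves the claim. We accept only after verifying a solution, so wrong guesses do no harm. ∎

**Theorem 4.4.** Unless ETH fails, the time for the decision problem in Theorem 4.3 cannot be improved to $2^{o(k^2)}\operatorname{poly}(n)$ or to $n^{o(k^2/\log k)}$.

*Proof.* A *tooth* has levels $\{a_i,b_i\}$ for $0\le i\le\ell$, all four edges between consecutive levels, and the edge $a_\ell b_\ell$. Take $\ell$ teeth, join $b_0$ of each to $a_0$ of the next, and subdivide every edge once. The graph has $O(\ell^2)$ vertices. The path that goes up and down every tooth carries $\Omega(\ell^2)$ disjoint braids. By Lemma 3.5, it suffices to show that $\nu=O(\ell)$.

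An $a_0$-$b_0$ path in a tooth that visits level $j$ contains both vertices of every lower level. Suppose that such a path carries three disjoint cycles. Each cycle has a level vertex in the interior of an arc, and two of these three vertices lie on different levels. We can choose the arcs so as to visit the higher vertex and avoid the lower one, a contradiction.

So a path carries at most two disjoint squares in each tooth that it passes through. It carries $O(\ell)$ in the at most two teeth containing its ends. ∎

## 5 An almost optimal algorithm

Fix $\varepsilon\in(0,1/4)$. All hidden constants in this section depend on $\varepsilon$. We show that if $w(G)$ is small, then the ears of any path are organized into few ladders. Almost all of each ladder can then be handled by 2SAT.

### 5.1 From pods to thetas

**Lemma 5.1.** There is a constant $D\ge3$ with the following property. A path with $m$ disjoint $D$-pods can be rerouted to carry $\Omega(m^{1-\varepsilon})$ disjoint thetas, using only the path and the pods.

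*Proof.* One pod gives one theta, so assume that $m$ is large. Put
$$d=\lceil3/\varepsilon\rceil,\quad r=\lceil2(d+2)/\varepsilon\rceil,\quad D=(d+1)^r+1,\quad L=\lceil(Dm)^{1/r}\rceil,\quad h=\lceil m^{\varepsilon/2}\rceil.$$

Place the feet, in their order on the path, at leaves of the complete $L$-ary tree of depth $r$. Identify each node with the subpath spanned by the feet below it. By the choice of $D$, every pod has feet in $d+2$ different children of some node. For at least $m/(rL^{d+2})=\Omega(m^{1-\varepsilon/2})$ pods, the depth of this node and the indices of the children agree. We keep only these pods.

Nodes of equal depth are disjoint subpaths. It therefore suffices to reroute each node $W$, using the $m_W$ pods assigned to it, so that it carries $\Omega(m_W/h)$ thetas. Again one pod gives one theta, so assume that $m_W/h$ exceeds a large constant.

Let $I_0,\dots,I_{d+1}$ be the chosen children, in order. For each pod, keep one foot in each $I_j$. Cut each of $I_1,\dots,I_d$ into subpaths, called *cells*, that contain $h$ kept feet each. The last cell may contain fewer.

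Initially all pods are *active*. Whenever a cell has at least one but fewer than $h/(4d)$ active pods, we deactivate them. There are at most $2dm_W/h$ cells, so this cleaning deactivates at most $m_W/2$ pods over the entire process.

Suppose that a pod $v$ is still active after cleaning. Put $R_0=\{v\}$. Let $R_j$ be the set of active pods that share a cell of $I_j$ with a pod in $R_{j-1}$. If no cell of $I_j$ meets three pods of $R_{j-1}$, then
$$|R_j|\ge \frac{h}{8d}\,|R_{j-1}|.$$
Since $(h/8d)^d>m$, there is a $j\le d$ for which some cell $Z$ of $I_j$ meets three pods of $R_{j-1}$.

Each of these three pods is connected to $v$ through active pods and $j-1$ cells of $I_1,\dots,I_{j-1}$. Together, the connections contain a 3-pod of $I_j$ with all its feet in $Z$. We record this 3-pod and deactivate all pods that meet $Z$ or a connecting cell. This deactivates at most $3dh$ pods, including all those just used. We then clean again and repeat.

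We obtain at least $m_W/(6dh)$ records, and different records use different pods and cells. At least $m_W/(6d^2h)$ of them have the same index $j$. Order these along $I_j$.

The new path follows $W$ into $I_0$ and jumps to $I_j$ through a pod of the first record. It follows $I_j$, jumps to $I_{d+1}$ through a pod of the last record, and continues to the end of $W$. It avoids $I_1,\dots,I_{j-1}$, so each record in between yields a theta. These thetas are disjoint. ∎

We fix this $D$ from now on. If a path $R$ is joined to another path by $m$ rungs, then groups of $D$ rungs consecutive on the other path give $\lfloor m/D\rfloor$ disjoint $D$-pods of $R$.

### 5.2 From ears to ladders

Let $A,B$ be disjoint directed paths with a family of rungs. A *break* is a pair of rungs that are consecutive on $A$ but not on $B$. The breaks cut the family into *blocks*. These are the maximal sets of rungs that are consecutive on both paths, in the same or in the opposite order. Thus the number of breaks does not change if we exchange the paths or reverse one of them. We use two further facts.

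- **(F1)** A subfamily has at most as many breaks as the whole family has between the first and last rung of the subfamily on $A$. Indeed, a block restricted to the subfamily has no break.
- **(F2)** Removing a rung lowers the number of breaks by at most three. Indeed, reinserting it splits at most two blocks and adds one block.

**Lemma 5.2.** There is a constant $c>0$ with the following property. Suppose that the rungs have $\beta\ge200$ breaks. Then the union of $A$, $B$ and the rungs contains two disjoint paths that carry at least $c\beta^{1-2\varepsilon}$ disjoint gadgets. These paths join the first vertices of $A,B$ to their last vertices, in either pairing.

*Proof.* Let rung $i$ join the $i$-th end $a_i$ on $A$ to the $\pi(i)$-th end $b_{\pi(i)}$ on $B$.

The *diagonal* of rung $j$ follows $B$ from its start to $b_{\pi(j)}$, takes the rung, and follows $A$ to its end. It leaves all rungs with $i<j$ and $\pi(i)>\pi(j)$ available to a second path, from the start of $A$ to the end of $B$. This rerouting appears in the work of Bucić, Gishboliner and Sudakov [4].

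*One gadget.* Two rungs *interlace* if their orders on $A$ and $B$ differ. Suppose that rung $j$ interlaces five others. After possibly exchanging $A$ and $B$, three of them are available beside its diagonal. The second path can then carry a theta.

Otherwise $|\pi(i)-i|\le4$ for all $i$. At a break $(i,i+1)$, some rung interlaces rung $i$ or rung $i+1$. This gives a cross whose four ends have indices within 12 of $i$. Six breaks at mutual distance at least 25 give a braid.

*Induction on $\beta$.* Choose $\eta\in(0,1/10)$ with $(1-4\eta)2^{2\varepsilon}\ge1$, and an integer $L$ with $\eta L^{2\varepsilon}\ge2$. By taking $c\le1$ small, we may assume that $\beta$ exceeds any prescribed constant.

We are done whenever one of our two paths is joined by $\Omega(\beta)$ unused rungs to an unused subpath. In that situation Lemma 5.1 gives $\Omega(\beta^{1-\varepsilon})\ge\beta^{1-2\varepsilon}$ thetas.

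Let $(x,x+1)$ be a median break. Cut $A$ after $a_x$ and $B$ after $b_x$. Let $Q_{pq}$ be the class of rungs from the $p$-th piece of $A$ to the $q$-th piece of $B$, and let $\beta_{pq}$ be its number of breaks. Note that $|Q_{12}|=|Q_{21}|$.

An *alternation* is a pair of rungs from different classes that are consecutive on $A$ or on $B$. Let $\alpha$ be the number of alternations, counted on each path separately. Consider a break that is neither an alternation nor a break of its class. The earlier of its two rungs on $B$ is followed there by a rung of another class. Each rung lies in at most two breaks, so
$$\beta\le\beta_{11}+\beta_{12}+\beta_{21}+\beta_{22}+2\alpha.\tag{1}$$

*Case 1: $\alpha\ge\eta\beta$.* By symmetry, at least half of the alternations are on $A$. Then $\Omega(\beta)$ indices satisfy $\pi(i)>x\ge\pi(i+1)$. Take the one with the largest $\pi(i)$, and use rungs $i$ and $i+1$ as a cross.

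The two resulting paths contain every $a_j$. They avoid the part of $B$ strictly between $b_{\pi(i+1)}$ and $b_{\pi(i)}$. This unused part contains $b_{\pi(j)}$ for all the other indices $j$ above. At least half of these rungs lead to the same path, and we are done.

*Case 2: $\beta_{12}\ge\eta\beta$ or $\beta_{21}\ge\eta\beta$.* By symmetry, let $\beta'=\beta_{12}\ge\eta\beta$. Our first path is the diagonal of a rung in $Q_{21}$. Let $A'$ be the first piece of $A$, and let $B'$ be the second piece of $B$, reversed. The second path must join the starts of $A'$ and $B'$, using the rungs of $Q_{12}$.

Renumber these rungs along $A'$ and $B'$. Choose $L-1$ indices that cut $A'$ into intervals with at most $\beta'/L$ breaks each, and cut $B'$ at the same indices. At each cut, equally many rungs pass it in the two directions.

Suppose that at some cut this number is at least $\beta'/(20L)$. Join the two starts through a rung that lies after the cut on $A'$ and before it on $B'$. The rungs passing in the other direction join this path to the unused part of $B'$, and we are done.

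Otherwise, remove all rungs that pass a cut. By (F2), at least $0.7\beta'$ breaks remain. The remaining rungs form at most $L$ groups, which appear in the same order on both paths. By (F1), each group has at most $\beta'/L$ breaks.

Reserve one rung of the last group for joining $A'$ to $B'$. The other groups with at least 200 breaks contain at least
$$0.7\beta'-\beta'/L-201L\ge\beta'/2$$
breaks in total. Apply induction to these groups and concatenate the results. The number of gadgets is at least
$$c\,\frac{\beta'}2\Big(\frac{\beta'}L\Big)^{-2\varepsilon}\ge c\beta^{1-2\varepsilon}\cdot\frac{\eta L^{2\varepsilon}}2\ge c\beta^{1-2\varepsilon}.$$

*Case 3: neither case applies.* By (1), we have $\beta_{11}+\beta_{22}\ge(1-4\eta)\beta$. By (F1), both terms are at most $\beta/2$, so both are at least 200. Apply induction to $Q_{11}$ and $Q_{22}$ and concatenate. This gives at least $c(1-4\eta)\beta(\beta/2)^{-2\varepsilon}\ge c\beta^{1-2\varepsilon}$ gadgets. ∎

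From now on, let $w(G)<k$ and put $K=k^{1/(1-2\varepsilon)}\log(2k)$.

Let $M$ be a family of disjoint ears of $P$. A *ladder of $M$* is a ladder whose rungs belong to $M$. Its rails must be subpaths of $P$ that run from its first rung to its last and contain no end of any other member of $M$. A single ear is a ladder of $M$. Ladders of $M$ with no common rung have disjoint rails.

**Lemma 5.3.** Let $P$ be split into at most $k$ subpaths, called parts. If every ear in $M$ has its ends in different parts, then $M$ can be partitioned into $O(K)$ ladders of $M$.

*Proof.* Build a balanced binary tree over the parts, and identify each node with the corresponding subpath. The *home* of an ear is the lowest node that contains both its ends. The ears with home $W$ are rungs between the two children of $W$. Let $\beta_W$ be their number of breaks.

Direct both children towards each other. Their last vertices are adjacent on $P$, so the two paths of Lemma 5.2 combine into a rerouting of $W$. We can reroute all nodes of one depth at once. Hence $\sum c\beta_W^{1-2\varepsilon}<k$, summed over the nodes of that depth with $\beta_W\ge200$. It follows that $\sum\beta_W=O(k^{1/(1-2\varepsilon)})$ at each depth, and there are $O(K)$ blocks in total.

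Call two consecutive ends of $M$ on $P$ *mixed* if their ears have different homes. To turn the blocks into ladders of $M$, we split them wherever the end of another ear intervenes. Each split can be charged to a mixed pair, so it remains to show that there are $O(K)$ mixed pairs.

At most $k$ mixed pairs have their two ends in different parts. For any other mixed pair, the two homes are nested. Let $W$ be the lower home, and let $e$ be the ear with the higher home. Exactly one end of $e$ lies in $W$.

Among the ears with home $W$, take the one with the leftmost end and the one with the rightmost end. Their spans overlap. Except for at most two pairs per node, the end of $e$ lies inside one of these two spans.

Fix a depth, and let $h$ be the number of remaining pairs whose lower home has this depth. At each node of this depth, independently and uniformly, do one of three things: replace the span of the first extreme ear by that ear, do so with the second, or leave the node unchanged.

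With probability at least $1/9$, the end of $e$ in $W$ is bypassed while its other end stays on the path. Every end belongs to at most two pairs. So in some outcome, at least $h/18$ ears join the new path to at most $k$ bypassed subpaths. They give at least $h/(18D)-k$ disjoint $D$-pods. Lemma 5.1 now yields $h=O(k^{1/(1-\varepsilon)})$. Summing over all depths completes the proof. ∎

### 5.3 The algorithm

We need one consequence of the two paths theorem.

**Lemma 5.4 (★).** Suppose that $H$ has disjoint $a$-$a'$ and $b$-$b'$ paths, but no disjoint $a$-$b'$ and $b$-$a'$ paths. Let $U$ be the union of all $a$-$a'$ paths that are disjoint from some $b$-$b'$ path. Then some $b$-$b'$ path is disjoint from all of $U$.

**Theorem 5.5.** For every $\varepsilon>0$, given an integer $k>w(G)$, Self-Deleting $s$-$t$-Path can be solved in $n^{O(k^{1+\varepsilon})}$ time.

*Proof.* Since $\varepsilon$ is arbitrary, it suffices to achieve time $n^{O(K)}$. Let $P$ be any path. We will split $P$ into $O(K)$ subpaths and place each of them in a necklace. Each necklace will be computable from one common set $X$ of $O(K)$ vertices and $O(1)$ further vertices.

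By Lemma 5.1, the path has $O(K)$ disjoint $D$-pods. We start with the set $X=X_0$ from Lemma 2.3.

*Step 1: short ears.* Scan $P$ from left to right. Let $J$ be the shortest initial subpath of the unscanned portion for which $J^+$ is not a necklace. Two live ears already witness this. Using only these two ears, we can reroute $J$ to carry a theta. Add the feet of their fragments and the last vertex of $J$ to $X$, and continue after $J$.

The thetas from different rounds are disjoint, so there are fewer than $k$ rounds. Thus $P$ is split into at most $k$ parts $J$, and each $J^+$ is now a necklace. Every subpath of $P-X$ lies within one part.

Call an ear *short* if its ends lie in the same part, and *long* otherwise. Every edge of $P$ is spanned by at most one live short ear.

*Step 2: long ears.* Let $M$ be a maximal independent family of live long ears. Partition it into $O(K)$ ladders by Lemma 5.3. Within a ladder, number the rungs in order, and let $a_i,b_i$ be the ends of rung $i$. A rung is *inner* if it is neither first nor last. For an inner rung, put
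$$N_i=P[a_{i-1},a_{i+1}]\cup P[b_{i-1},b_{i+1}].$$

The *anchor* of a live long ear is the member of $M$ in the same fragment, if there is one. Otherwise it is a member of $M$ sharing an end with the ear, which exists by maximality. The ear is *tame* if its anchor is an inner rung $i$ and both its ends lie in $N_i$. Otherwise it is *wild*.

**Claim 1.** Every independent family of wild ears has $O(K)$ members.

*Proof.* A rung anchors at most three members of the family. So we may discard those whose anchors are not inner.

Let $e$ be a remaining ear, with anchor $i$ and an end $u\notin N_i$. The fragment of $e$ contains a long ear $e'$ from $u$ to $a_i$ or $b_i$. Indeed, if $e$ shares an end with rung $i$, we take $e'=e$. Otherwise $u,a_i,b_i$ are feet of the same fragment, and one of $a_i,b_i$ lies outside the part of $u$. By symmetry, say that $e'$ ends at $a_i$.

The ear $e'$ and the rungs $i-1$ and $i+1$ form an independent triple. Their fragments differ because of the rule for choosing anchors. Each triple shares an end or a fragment with $O(1)$ other triples. Hence a constant fraction of the triples together form an independent family $M'$. Their intervals $P[a_{i-1},a_{i+1}]$ are disjoint.

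Partition $M'$ into $O(K)$ ladders by Lemma 5.3. If one of these intervals lay within a single rail, then $u$ would lie between $b_{i-1}$ and $b_{i+1}$, contrary to $u\notin N_i$. So each interval contains an end of a rail, and there are $O(K)$ intervals. ◁

We kill all wild ears. The set $X$ now has size $O(K)$ and will not change again. We keep the ladders of $M$, even if some of their rungs are no longer live.

*Step 3: pieces with small boundary.* Mark the first and last rung of every ladder. For each vertex of $X$ on a rail, mark the rung at that vertex or, if there is none, the two rungs around it. This marks $O(K)$ rungs.

Suppose that $j\ge i+2$ and no rung strictly between $i$ and $j$ is marked. The *strip* $(i,j)$ consists of the interiors of $P[a_i,a_j]$ and $P[b_i,b_j]$. These are its two *sides*, both directed from $i$ to $j$. Strips avoid $X$. A *gap* is a subpath of $P-X$ that contains no end of $M$.

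For a strip or gap $Z$, let $Y(Z)$ consist of the vertices of $P$ outside $Z$ that are joined to $Z$ by an edge of $P$ or by a live ear.

**Claim 2.** $|Y(Z)|=O(1)$.

*Proof.* At most four edges of $P$ leave $Z$. A short ear leaving $Z$ spans one of them, so there are at most four such ears.

Consider a tame ear leaving the strip $(i,j)$. Its anchor is a rung $l$ of the same ladder with $i\le l\le j$. If $i<l<j$, its outer end is one of $a_i,a_j,b_i,b_j$. If $l\in\{i,j\}$, the ear shares its fragment or its outer end with rung $l$. Its outer end is then one of the fewer than $D$ feet of the fragment of rung $l$.

A gap meets at most two sets $N_l$ and contains no end of a rung. The last argument therefore applies to every tame ear leaving a gap. ◁

Let $H(Z)$ be the union of the components of $G-X-Y(Z)$ that meet $Z$. It meets $P$ exactly in $Z$. For disjoint $Z$ and $Z'$, the graphs $H(Z)$ and $H(Z')$ can intersect only if $Z'$ meets $Y(Z)$. Claim 2 therefore gives the following.

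**(∗)** Any family of disjoint strips and gaps splits into $O(1)$ subfamilies, in each of which the graphs $H(Z)$ are disjoint.

*Step 4: bad strips.* Call a strip $Z$ *bad* if one of the following holds.

- Its sides can be rerouted to two disjoint paths in $H(Z)$ that carry a theta of $H(Z)$.
- $H(Z)$ contains a cross on its sides.

While a bad strip exists, choose an inclusion-minimal one $(i,j)$ and mark the rungs $i$, $i+1$ and $j$. Every remaining strip that overlaps it is properly contained in it, and hence is not bad. So the chosen strips are disjoint.

Consider one subfamily of the chosen strips given by (∗). Fewer than $k$ of its members are of the first kind, since they can be rerouted simultaneously. Six successive members of the second kind in one ladder give a braid. So there are at most $6k$ members of the second kind, plus five per ladder. Altogether we mark $O(K)$ further rungs.

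*Step 5: the necklaces.* The vertices of $P$ are now partitioned into $O(K)$ maximal strips, gaps and single vertices. The single vertices are those of $X$ and the ends of marked rungs. No strip is bad. Single vertices, and the edges of $P$ between consecutive pieces, are necklaces themselves.

For a gap $Z$ with ends $a,a'$, we take $U_{G-X-Y(Z)}(a,a')$. It is contained in some $J^+$, so it is a necklace.

For a strip $Z$, let one side have ends $a,a'$ and the other have ends $b,b'$. For the first side we take the union $U$ of all $a$-$a'$ paths in $G-X-Y(Z)$ that are disjoint from some $b$-$b'$ path in that graph. All these paths lie in $H(Z)$, and the side itself is one of them.

Since $H(Z)$ has no cross, Lemma 5.4 gives a $b$-$b'$ path $B^*$ that avoids $U$. Thus $U=U_{H(Z)-V(B^*)}(a,a')$. This is a necklace by Observation 2.1(a), because $Z$ is not bad. We treat the second side symmetrically.

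Whether an edge belongs to $U$ is decided by two instances of the disjoint paths problem with three pairs, one for each direction of the edge. This problem is solvable in polynomial time for any fixed number of pairs [13].

The algorithm guesses $X$ and, for each piece in order, the $O(1)$ vertices that specify its necklace. It discards guesses that do not produce a sequence of necklaces from $s$ to $t$, and it applies Lemma 2.2 to the others. There are $n^{O(K)}$ guesses, and every $s$-$t$ path is covered by one of them. ∎

### 5.4 Consequences for arbitrary graphs and classes

Let $\operatorname{size}(G)$ be the size of a smallest Boolean circuit that solves Self-Deleting $s$-$t$-Path on the fixed graph $G$, with input $(f,s,t)$.

**Corollary 5.6.** Assume non-uniform ETH.

(a) Every graph satisfies $2^{\Omega(\sigma)}\le\operatorname{size}(G)\le n^{O(\sigma^2)}$. The problem is solvable in quasi-polynomial time on a class if and only if $\sigma\le(\log n)^{O(1)}$ on that class.

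(b) Every subdivided graph satisfies $2^{\Omega(w)}\le\operatorname{size}(G)\le n^{O(w^{1+\varepsilon})}$. On any class of subdivided graphs,
$$\inf\{\gamma>0:\text{the problem is solvable in time }2^{O(n^\gamma)}\}=\inf\{\gamma>0: w=O(n^\gamma)\}.$$

*Proof.* For fixed $G$, Constructions 3.1 and 3.4 are computed by circuits of size polynomial in the formula size. This gives the lower bounds. Theorems 4.3 and 5.5 give the algorithms. An algorithm that takes time $T$ on $G$ yields a circuit of size $\operatorname{poly}(T,n)$, and the remaining statements follow. ∎

Let $\hat w(G)$ be the largest number of disjoint cycles and braids carried by a path. This parameter almost determines the logarithm of the number of paths.

**Corollary 5.7.** Every graph has at least $2^{\hat w}$ and at most $n^{O(\hat w^{1+\varepsilon})}$ paths. Moreover, Independent Set on $\hat w-2$ vertices can be encoded as Shortest Self-Deleting $s$-$t$-Path on a polynomial-size subdivision of $G$.

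*Proof.* A carried cycle has two states, namely its arcs. A braid has two states as well, using none or all of its crosses. States can be chosen independently, which gives the lower bound.

Every carried theta contains a carried cycle, so $w\le\hat w$. Apply the proof of Theorem 5.5 with $k=\hat w+1$. For each necklace of a strip or gap $Z$, we can reroute within $H(Z)$ so that the path carries all cycles of that necklace. Taking every other cycle makes them disjoint. By (∗), the necklaces constructed for $P$ therefore have $O(\hat w)$ cycles in total. They describe $2^{O(\hat w)}$ walks, and the upper bound follows.

For the encoding, discard the cycles and braids that contain an end of the path, and let $s$ delete all edges outside the path and the remaining ones. Call the two states of each *in* and *out*, and choose an edge private to each state. Subdivide every edge of $G$ once, and subdivide the chosen out-edges $2n$ more times.

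Within each cycle or braid, put all private edges of the two states in conflict. Also put the chosen in-edges of adjacent vertices of the Independent Set instance in conflict. Conforming paths now correspond to independent sets. A path uses at most $j$ out-states if and only if it has fewer than $2n(j+1)$ edges. ∎

In this sense, listing all paths is an almost optimal way to solve the shortest path version on the subdivisions of any given graph.

## 6 Conclusion and open problems

We have shown that chains of squares and thetas mark the tractability boundary for pathfinding in self-deleting graphs. On subdivided graphs, thetas and braids determine the complexity almost exactly.

On graphs that are not subdivided, our bounds are only polynomially related in the exponent. An edge without a degree-two end need not leave a trace in the visited vertex set, so Construction 3.4 does not apply. Is there a parameter that gives almost matching bounds on all graphs?

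Our upper bound on $\log\operatorname{size}(G)$ for subdivided graphs exceeds the lower bound by a factor $O(w^\varepsilon\log n)$. Bounds that match up to a constant factor would characterize polynomial-time solvability on arbitrary classes of such graphs. It would also be interesting to find the obstructions for directed graphs, where our reroutings are not available.

## A Omitted proofs

*Proof of Lemma 2.3.* We use a frame argument, as in [3]. Let $F$ be a maximal forest in $G$ in which every component has maximum degree at most $D$, has at least $D$ leaves, and meets $P$ exactly in its leaves. Let $X_0$ be the set of vertices of $F$ whose degree in $F$ is not two. If $F$ has $\ell$ leaves, then $|X_0|\le2\ell$.

Root each component at a non-leaf. Repeatedly remove a lowest subtree that contains at least $D$ of the original leaves. Such a subtree contains a $D$-pod and at most $D(D-1)$ original leaves. Fewer than $D$ original leaves remain in each component at the end. Hence $F$ contains at least $\ell/D^2$ disjoint $D$-pods, and $|X_0|\le2D^2m$.

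Suppose that a component $Z$ of $G-V(P)-X_0$ has $D$ neighbors in $V(P)\setminus X_0$. These neighbors are not in $F$. If $Z$ avoids $F$, we can add a new $D$-pod to $F$. Otherwise we can add a path from one of the neighbors through $Z$ to the first vertex of $F$ that it meets, which has degree two. Both contradict the maximality of $F$. ∎

*Proof of Lemma 5.4.* The statement is immediate if $a=a'$ or $b=b'$, so assume that the four vertices are distinct.

Since there are no disjoint $a$-$b'$ and $a'$-$b$ paths, the two paths theorem [14] gives the following. There are disjoint vertex sets $V_1,\dots,V_r$ that avoid $a,a',b,b'$, have no edges between them, and satisfy $|N(V_i)|\le3$. The graph $H'$ obtained by deleting each $V_i$ and making $N(V_i)$ a clique can be drawn in a disc with $a,a',b',b$ on the boundary in this order. We may assume that each $V_i$ induces a connected graph and that the drawing meets the boundary only in these four vertices.

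For a $b$-$b'$ path $B$ of $H'$ that avoids $a$ and $a'$, let $\Delta(B)$ be the closed region between $B$ and the boundary arc from $b$ to $b'$ that avoids $a$ and $a'$. The face of $H'$ incident with this arc lies in every $\Delta(B)$. Its boundary contains a $b$-$b'$ path $B^*$ of $H'$.

Let $A$ and $B$ be disjoint $a$-$a'$ and $b$-$b'$ paths in $H$. Replacing their passages through the sets $V_i$ by edges gives disjoint paths in $H'$. The image of $A$ avoids the region cut off by the image of $B$. Hence $A$ contains no vertex of $B^*$.

Suppose that $B^*$ uses an added edge $uv$ with $u,v\in N(V_i)$. Then $A$ contains at most one vertex of $N(V_i)$, so it avoids $V_i$. Replacing each such edge by a path through its set $V_i$ gives a $b$-$b'$ walk in $H$ that avoids every such $A$. This walk contains the required path. ∎
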